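\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gthick}{\overline{\theta}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Bounds on the\\ Geometric Thickness of Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dillencourt, Eppstein and Hirschberg proved that, for $n\geq 12$, the geometric thickness of $K_n$ is at least $\lceil (n/5.646)+0.342\rceil$ and at most $\lceil n/4\rceil$. We give simpler proofs of both bounds. The upper bound comes from repeating one step, which adds two distant vertices and one layer. The lower bound comes from counting reflex angles with Euler's formula. It takes the slightly stronger form $\lceil (n+2)/(3+\sqrt7)\rceil$, valid for all $n\geq5$. This form also determines the geometric thickness of $K_{15}$, which previously needed its own case analysis.
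\end{abstract}

\section{Introduction}
\label{sect:intro}

Imagine a stack of sheets pierced by pins, certain pairs of which are to be connected by straight, bare wires. Wires that cross must go on different sheets, but we may put the pins wherever we like. How many sheets do we need?

The answer is the \emph{geometric thickness} $\gthick(G)$ of the graph $G$ of connections. This is the least $k$ for which some straight-line drawing of $G$ can be split into $k$ crossing-free sets of edges, called \emph{layers}. The notion goes back to Kainen~\cite{Kain73}.

Two other parameters bracket it. Allowing curved edges gives the \emph{thickness} $\theta(G)$, which for $K_n$ with $n>10$ equals $\lceil (n+2)/6\rceil$~\cite{Alek76,Bein65}. Requiring the vertices to be in convex position gives the \emph{book thickness}, which for $K_n$ with $n\geq4$ equals $\lceil n/2\rceil$~\cite{Bern79}. Dillencourt, Eppstein and Hirschberg~\cite{DEH} placed $\gthick(K_n)$ between these values by proving that, for $n\geq12$,
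\begin{equation}
\left\lceil \frac{3-\sqrt7}{2}\,n+0.342\right\rceil
\leq \gthick(K_n)\leq \left\lceil\frac n4\right\rceil .
\label{eq:deh}
\end{equation}
By a separate argument they showed that $\gthick(K_{15})=4$.

Dujmovi\'c and Wood~\cite{DW} later adapted the method of~\cite{DEH} to show that a graph with $n\geq\max\{2k,3\}$ vertices and geometric thickness $k$ has at most $k(3n-k-5)$ edges. This yields the leading constant in the lower bound of~(\ref{eq:deh}), but not the whole bound: it allows six layers for $K_{32}$, where (\ref{eq:deh}) requires seven. For $k=2$, Hutchinson, Shermer and Vince~\cite{HSV} had obtained the sharper edge bound $6n-18$.

In this paper we give a short, self-contained proof of~(\ref{eq:deh}). Section~\ref{sect:ub} treats the upper bound. From~\cite{DEH} we keep a regular polygon covered by zigzag paths, and the use of two opposite fans in each layer. That construction also has a second polygon, which needs its own zigzag decomposition and must be positioned so that its diagonals miss the first. We dispense with the second polygon by adding the remaining vertices two at a time and joining each pair to everything already drawn.

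Section~\ref{sect:lb} shows that $\gthick(K_n)\geq\lceil (n+2)/(3+\sqrt7)\rceil$ for $n\geq5$, and deduces both lower bounds of~\cite[Theorem~3.1]{DEH}. The proof in~\cite{DEH} extends the layers to triangulations, shows that certain subgraphs of these are connected, and optimizes over the size of the subgraphs. We instead observe that a vertex with few points on one side of it has a reflex angle in many layers, and that each reflex angle costs its layer an edge. The second fact is standard in the study of pseudo-triangulations~\cite{RSS,Str}, and we include its proof. The idea of exploiting outlying vertices and uncrossed edges comes from~\cite{DEH}, and the choice of exactly $k$ vertices on each side appears in~\cite{DW}.

In Section~\ref{sect:k15} we read off the exact values found in~\cite{DEH}, including that of $K_{15}$. Section~\ref{sect:concl} records five improved numerical bounds and some open problems.

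Throughout, two edges \emph{cross} if they share a point other than a common endpoint. A crossing-free drawing stays crossing-free when its vertices are moved slightly. We may therefore assume, whenever convenient, that no three vertices are collinear.

\section{Upper Bounds}
\label{sect:ub}

\begin{theorem}
\label{thm:ub}
For all $n\geq1$, $\gthick(K_n)\leq\lceil n/4\rceil$.
\end{theorem}

Every layer will be an instance of the following lemma.

\begin{lemma}
\label{lem:fan}
Let $S$ be a finite set of points with distinct $x$-coordinates, all less than $c$, and let $a=(c,R)$ and $b=(c,-R)$. Draw the path through $S$ from left to right, and join $a$ and $b$ to each other and to every point of $S$. For all sufficiently large $R$, this drawing is crossing-free.
\end{lemma}

\begin{proof}
Divide all $y$-coordinates by $R$, which does not affect crossings. Now $a$ and $b$ are fixed at $(c,\pm1)$, and as $R\to\infty$ the points of $S$ tend to distinct points of the $x$-axis. In the limit the path runs along the axis, with one fan above it, one fan below it, and $ab$ on the right. This drawing is crossing-free, and hence so are all drawings close to it.
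\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
It suffices to draw $K_{4k}$ in $k$ layers. Start with the $2k$ points $p_j$ of the unit circle at angles $j\pi/k$, with indices taken modulo $2k$. For $1\leq i\leq k$, let \emph{axis $i$} be the directed line through the origin at angle $(i+\frac14)\pi/k$. No two axes are parallel. On axis $i$ the point $p_j$ projects to $\cos\bigl((j-i-\frac14)\pi/k\bigr)$, so the projections strictly decrease along the list
\[
p_i,\ p_{i+1},\ p_{i-1},\ p_{i+2},\ \ldots,\ p_{i-k+1},\ p_{i+k}.
\]
The consecutive pairs in this list are exactly the pairs whose indices sum to $2i$ or $2i+1$ modulo $2k$. Thus every pair of the $p_j$ is consecutive on some axis.

For $i=1,\ldots,k$ in turn, apply Lemma~\ref{lem:fan} to all the points placed so far, with axis $i$ as the $x$-axis. This gives two new points $a_i,b_i$ and a crossing-free graph, which is layer $i$. As $R$ grows, the projections of $a_i$ and $b_i$ on each later axis tend to infinity in opposite directions. Take $R$ so large that they lie outside the range of all earlier projections. Then on each later axis the projections remain distinct, as the lemma requires, and no new point comes between two of the $p_j$.

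We now have $4k$ points. An edge between two of the $p_j$ lies on the path of some layer. Any other edge lies in the layer that was created with its newer endpoint. Keeping each edge in just one of its layers completes the drawing.
\end{proof}

\section{Lower Bounds}
\label{sect:lb}

\begin{theorem}
\label{thm:lb}
Let $k\geq2$ and $n\geq2k+1$. If a graph with $n$ vertices and $m$ edges has geometric thickness at most $k$, then
\begin{equation}
m\leq 3kn-k^2-9k+4.
\label{eq:edges}
\end{equation}
In particular, for all $n\geq5$,
\begin{equation}
\gthick(K_n)\geq\left\lceil\frac{n+2}{3+\sqrt7}\right\rceil .
\label{eq:lb}
\end{equation}
\end{theorem}

Call a vertex of a straight-line drawing \emph{pointed} if its edges, if it has any, fit in an angle smaller than $\pi$. The next lemma is well known; see~\cite[Section~2]{RSS}.

\begin{lemma}
\label{lem:pointed}
A crossing-free straight-line drawing with $n$ vertices, $p$ of them pointed, and $e\geq1$ edges satisfies $e\leq3n-3-p$.
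\end{lemma}

\begin{proof}
Deleting an isolated vertex lowers $3n-p$, so assume there is none. Consecutive edges around the vertices then form $2e$ angles, of which $p$ exceed $\pi$. By Euler's formula there are at least $e-n+1$ bounded faces. Each has at least three angles smaller than $\pi$, at the corners of its convex hull. Hence $3(e-n+1)\leq2e-p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take a drawing in $k$ layers with no three vertices collinear, and regard each layer as a graph on all $n$ vertices. Let $q$ be a corner of the convex hull, and let $v_1,\ldots,v_{n-1}$ be the other vertices in angular order around $q$.

We first choose four segments that are crossed by no segment between vertices. If the hull has four or more sides, take four of them. Otherwise the hull is the triangle $qv_1v_{n-1}$. Take its sides and $qw$, where $w$ is an interior vertex farthest from the line $v_1v_{n-1}$. Nothing crosses $qw$, since all vertices but $q$ lie in a closed half-plane that meets $qw$ only at $w$. Add the four segments to every layer. The layers remain crossing-free, and their sizes now sum to at least $m+4(k-1)$.

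We claim that, for $1\leq j\leq k$, the vertex $v_j$ is pointed in at least $k-j+1$ layers. A corner of the hull is pointed in every layer, so suppose that $v_j$ is not a corner. Then none of the $j-1$ segments $v_jv_1,\ldots,v_jv_{j-1}$ is among the four added, so together they occur in at most $j-1$ layers. In every other layer, all neighbors of $v_j$ except $q$ lie strictly on one side of the line $qv_j$, and so $v_j$ is pointed. This proves the claim.

By symmetry the same holds for $v_{n-j}$, and $q$ is pointed in all $k$ layers. These $2k+1$ vertices are distinct, so the numbers of pointed vertices in the layers sum to at least $k+2(1+2+\cdots+k)=k^2+2k$. Summing Lemma~\ref{lem:pointed} over the layers gives
\[
m+4(k-1)\leq k(3n-3)-(k^2+2k),
\]
which is~(\ref{eq:edges}).

Now let $n\geq5$ and $k=\gthick(K_n)$. Then $k\geq2$ because $K_5$ is not planar, and $2k+1\leq n$ by Theorem~\ref{thm:ub}. With $m=\binom n2$, completing the square in~(\ref{eq:edges}) gives
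\[
\left(n-3k-\tfrac12\right)^2\leq7(k-1)^2-\left(k-\tfrac54\right)<7(k-1)^2 .
\]
Therefore $n+2<(3+\sqrt7)k+\frac52-\sqrt7<(3+\sqrt7)k$, which proves~(\ref{eq:lb}).
\end{proof}

Both forms of the lower bound in~\cite{DEH} follow.

\begin{corollary}
\label{cor:deh}
For $n\geq5$,
\[
\gthick(K_n)\geq\left\lceil\frac{3-\sqrt7}{2}\,n+0.342\right\rceil
\geq\left\lceil\frac{n}{5.646}+0.342\right\rceil .
\]
For $n\geq4$ and $1\leq x\leq n/2$,
\[
\gthick(K_n)\geq\frac{\binom n2-2\binom x2-3}{3n-2x-7}.
\]
\end{corollary}

\begin{proof}
The fraction in~(\ref{eq:lb}) equals $\frac{3-\sqrt7}{2}\,n+(3-\sqrt7)$, and $2.645<\sqrt7<2.646$. This gives the first statement. In the second, $x$ is an integer and the denominator is positive. For $n=4$ both sides equal $1$. For $n\geq5$ and $k=\gthick(K_n)$, inequality~(\ref{eq:edges}) gives
\[
k(3n-2x-7)+2\binom x2+3-\binom n2\geq(k-x)(k-x+1)+(k-1)\geq0. \qedhere
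\]
\end{proof}

\section{The Geometric Thickness of $K_{15}$ and Other Small Cases}
\label{sect:k15}

The exact values obtained in~\cite{DEH} now need no further geometry.

\begin{corollary}
\label{cor:exact}
If $n\leq12$ or $n\in\{15,16\}$, then $\gthick(K_n)=\lceil n/4\rceil$. In particular, $\gthick(K_{15})=4$.
\end{corollary}

\begin{proof}
The upper bounds are Theorem~\ref{thm:ub}, and the cases $n\leq4$ are trivial. The fraction in~(\ref{eq:lb}) exceeds $1$ for $n\geq5$ and exceeds $2$ for $n\geq10$. It exceeds $3$ for $n\geq15$, because $3\sqrt7<8$. Only $n=9$ remains. For this case we use, as does~\cite{DEH}, the classical theorem that $K_9$ is not the union of two planar graphs~\cite{BHK,Tutte}.
\end{proof}

\section{Final Remarks}
\label{sect:concl}

We have derived the bounds~(\ref{eq:deh}) from one repeated drawing step and one count of angles. The count improves on~\cite{DEH} only in lower-order terms, and the constants $1/(3+\sqrt7)$ and $1/4$ are unchanged. For $k=2$, inequality~(\ref{eq:edges}) recovers the bound $6n-18$ of~\cite{HSV}. It also raises five of the lower bounds tabulated in~\cite{DEH} for $n\leq100$, as Table~\ref{tb:numbers} shows.

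\begin{table}[ht]
\caption{Improved lower bounds on $\gthick(K_n)$. In each row $\binom n2$ exceeds the number of edges that (\ref{eq:edges}) allows in $k$ layers, where $k$ is the lower bound from~\cite{DEH}.}
\label{tb:numbers}
\begin{center}
\begin{tabular}{|r|r|r|r|r|r|}
\hline
$n$ & $k$ & $\binom n2$ & edges allowed & new LB & UB\\\hline
26 & 5 & 325 & 324 & 6 & 7\\
43 & 8 & 903 & 900 & 9 & 11\\
60 & 11 & 1770 & 1764 & 12 & 15\\
77 & 14 & 2926 & 2916 & 15 & 20\\
94 & 17 & 4371 & 4356 & 18 & 24\\\hline
\end{tabular}
\end{center}
\end{table}

We close with three questions.
\begin{enumerate}
\item Can $K_{13}$ or $K_{14}$ be drawn in three layers? This was asked in~\cite{DEH}, and (\ref{eq:edges}) excludes neither.
\item Can the constant $1/4$ be lowered? In Section~\ref{sect:ub}, layer $i$ uses none of the points added after step $i$, so the early layers have room to spare.
\item How many edges can a graph with $n$ vertices and geometric thickness $k$ have? Dujmovi\'c and Wood~\cite{DW} construct examples with $k(3n-4k-3)$ edges whenever $2k$ divides $n$. Their examples and~(\ref{eq:edges}) differ in the coefficient of $k^2$.
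\end{enumerate}

\end{document}
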